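\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Hn}{\mathbf{H}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dH}{\Delta_{\mathrm H}}
\newcommand{\nH}{\nabla_{\mathrm H}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\e}{\varepsilon}
\newcommand{\fr}{f^{\mathrm r}}
\newcommand{\fn}{f^{\mathrm{nr}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Almost global existence for the quadratic wave equation\\ on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Free waves on the Heisenberg group $\Hn$ decay only like $t^{-1/2}$, whatever $n$ is. For the undamped equation $u_{tt}-\dH u=u^2$ with data of size $\e$, this suggests a lifespan of order $\e^{-2}$. We prove that the lifespan is at least $\exp(c\e^{-1/4})$ for every $n\ge1$, because of a null structure hidden in the spectrum of the sub-Laplacian. If the nonlinearity is multiplied by any negative power of $1+t$, small solutions are global and scatter.

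On $\mathbf H_1$ the quadratic power is borderline. With the nonlinearity $|u|^p$, the time during which a solution follows the linear flow is at most polynomial in $1/\e$ for $p<2$, while for $p=2$ it has exponential bounds on both sides. No solution scatters to a nonzero free wave when $p\le2$.
\end{abstract}

\section{Introduction}

We study the long time behavior of small solutions to the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
u_{tt}-\dH u=|u|^p, & t>0,\ \eta\in\Hn,\\
u(0,\eta)=\e u_0(\eta),\quad u_t(0,\eta)=\e u_1(\eta), & \eta\in\Hn,
\end{cases}
\end{equation}
where $p>1$, the data $u_0,u_1\in C_0^\infty(\Hn)$ are real, and $\dH$ is the sub-Laplacian (see Subsection \ref{sub:H}). Our main concern is the case $p=2$.

For the same equation on $\R^d$, the threshold between blow-up and global existence is the Strauss exponent, the positive root of $(d-1)p^2-(d+1)p-2=0$; see \cite{John,Sid,GLS,YZ}. The quadratic power is critical for $d=4$, where the logarithm of the lifespan is of order $\e^{-2}$ \cite{LZ,TW}. For $d=2$, where waves decay like $t^{-1/2}$, it is subcritical, and small solutions can blow up in polynomial time \cite{Gla}.

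On the Heisenberg group, the theory has been developed mostly in the presence of damping. Georgiev and Palmieri \cite{GP} showed that, once the term $u_t$ is added to \eqref{CP}, the threshold is the Fujita exponent $1+2/\mathcal Q$, where $\mathcal Q=2n+2$. For later work see \cite{DKMR,Dab}. Damping makes the equation behave like a heat equation, so that only the volume growth matters.

Much less is known without damping. Pohozaev and V\'eron \cite{PV} proved nonexistence of global solutions for $p\le(\mathcal Q+1)/(\mathcal Q-1)$, under a sign condition on the data. On the side of existence there is an obstacle with no Euclidean counterpart. Bahouri, G\'erard and Xu \cite{BGX} showed that free waves decay like $t^{-1/2}$, and in general no faster, in every dimension. Strichartz estimates \cite{BGX,BBG} and a local theory \cite{BG} are available, but an argument based on this decay needs $\int^T(\e t^{-1/2})^{p-1}\,dt$ to be small. For $p=2$ it stops at $T\approx\e^{-2}$, and we know of no earlier result beyond that time.

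We show that the time $\e^{-2}$ plays no role: quadratic waves on $\Hn$ exist almost globally. The reason is that three waves which travel together and oscillate in phase never interact. For odd $n$ such triples do not exist, by parity. For even $n$ they exist, but their coupling vanishes identically. We also show that on $\mathbf H_1$ the linear behavior must break down after an exponentially long time, and that for $p<2$ it breaks down in polynomial time.

Several ideas come from earlier work. Separating time resonances from space resonances is the method of Germain, Masmoudi and Shatah \cite{GMS}. Our parity condition is an instance of mass non-resonance for Schr\"odinger systems (see e.g.\ \cite{LS}), and Lemma \ref{lem:null} is analogous to the selection rule for products of spherical harmonics. The closest result in spirit is that of Laillet \cite{Lai}, on quadratic waves with a harmonic trapping in one direction. The use of a pointwise Fourier majorant goes back to Le Jan and Sznitman \cite{LJS}, and the mixed norms are suggested by M\"uller's restriction theorem \cite{Mul} and by \cite{BBG}. Section \ref{sec:noscat} uses the test function method \cite{MP}, with a summation over scales as in \cite{IS}.

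\subsection{The Heisenberg group}\label{sub:H}

Points of $\Hn=\R^{2n+1}$ are written $\eta=(z,\tau)$ with $z=(x,y)\in\R^{2n}$, and $|\eta|=(|z|^4+\tau^2)^{1/4}$. We use the left-invariant fields and the sub-Laplacian
\[
X_j=\partial_{x_j}-\tfrac{y_j}2\partial_\tau,\qquad Y_j=\partial_{y_j}+\tfrac{x_j}2\partial_\tau,\qquad \dH=\sum_{j=1}^n(X_j^2+Y_j^2),
\]
and we put $\nH=(X_1,\dots,X_n,Y_1,\dots,Y_n)$. The right-invariant fields $\partial_{x_j}+\frac{y_j}2\partial_\tau$ and $\partial_{y_j}-\frac{x_j}2\partial_\tau$ commute with $\dH$. Let $\mathcal Z$ be the set of products of at most $n+2$ of them, including the identity. Since $n+2>\mathcal Q/2$, the Sobolev inequality \cite{Fol} gives
\begin{equation}\label{sob}
\|w\|_{L^\infty}\lesssim\sum_{Z\in\mathcal Z}\|Zw\|_{L^2}.
\end{equation}

The following local theory is standard. It follows from energy estimates, the tame product estimate in the Sobolev spaces of $\Hn$ \cite{BG}, and finite speed of propagation \cite{Mel}. For $p=2$, problem \eqref{CP} has a unique smooth solution on a maximal interval $[0,T_\e)$, supported in a set $|\eta|\le C(1+t)$. If $T_\e<\infty$, this solution is unbounded. For small $\e$ we have $T_\e>1$ and, for every $k$,
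\begin{equation}\label{local}
u=\e u^{\lin}+O(\e^2)\quad\text{in }C^k([0,1]\times\Hn),
\end{equation}
where $u^{\lin}$ is the free wave with data $(u_0,u_1)$. The same holds if $u^2$ is multiplied by a smooth function of $t$.

\subsection{Notations}

The relation $f\lesssim g$ means $f\le Cg$, and $f\approx g$ means $f\lesssim g\lesssim f$. In Sections \ref{sec:landau}--\ref{sec:bil} these constants depend only on $n$. We write $q'$ for the exponent conjugate to $q$, and
\[
\Box=\partial_t^2-\dH,\qquad \partial u=(u_t,\nH u),\qquad \nu(x)=\min\{|x|,|x|^{-1}\}.
\]
A free wave is a solution of $\Box u=0$. A function $u$ \emph{scatters to} a free wave $u_+$ of finite energy if $\|\partial(u-u_+)(t)\|_{L^2}\to0$ as $t\to\infty$.

\section{Main results}

\begin{theorem}\label{thm:almost}
Let $n\ge1$, $p=2$ and $u_0,u_1\in C_0^\infty(\Hn)$. There are $c,C,\e_0>0$ such that, for $0<\e\le\e_0$, the lifespan of the smooth solution of \eqref{CP} satisfies
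\[
T_\e>\exp(c\,\e^{-1/4}).
\]
Moreover, for $0\le t\le\exp(c\,\e^{-1/4})$,
\begin{equation}\label{close}
\|(u-\e u^{\lin})(t)\|_{L^2}+\|\partial(u-\e u^{\lin})(t)\|_{L^2}\le C\e^2\log^7(2+t).
\end{equation}
\end{theorem}

Any power of decay in front of the nonlinearity makes the solution global. The dispersive estimate alone would require $\alpha>1/2$ in the next statement.

\begin{theorem}\label{thm:global}
Let $n\ge1$, $\alpha>0$ and $u_0,u_1\in C_0^\infty(\Hn)$. For all small $\e$, the equation
\[
\Box u=(1+t)^{-\alpha}u^2
\]
with data $(\e u_0,\e u_1)$ has a global smooth solution. It scatters to a free wave $u_+$ with $\|\partial(u_+-\e u^{\lin})\|_{L^2}\le C\e^2$.
\end{theorem}

\begin{remark}
The substitution $u=(1+t)^{\mu/2}U$ turns Theorem \ref{thm:global}, with $\alpha=\mu/2$, into global existence of small solutions to
\[
U_{tt}-\dH U+\frac{\mu}{1+t}U_t+\frac{\mu(\mu-2)}{4(1+t)^2}U=U^2
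\]
for every $\mu>0$.
\end{remark}

On $\mathbf H_1$, Theorem \ref{thm:global} is false for $\alpha=0$, and \eqref{close} has no analogue for smaller powers. By an energy solution on $[0,T)$ we mean a distributional solution in $C([0,T),H^1)\cap C^1([0,T),L^2)$, where $H^1=\{w\in L^2:\nH w\in L^2\}$. For nonzero data, let $T^{\lin}_\e$ be the supremum of the times $T$ such that \eqref{CP} has an energy solution on $[0,T)$ with
\begin{equation}\label{half}
\|\partial(u-\e u^{\lin})(t)\|_{L^2}\le\tfrac12\,\e\|\partial u^{\lin}(t)\|_{L^2}\quad\text{for all }t<T.
\end{equation}

\begin{theorem}\label{thm:noscat}
Let $n=1$ and $1<p\le2$, and let $u_0,u_1\in C_0^\infty(\mathbf H_1)$ be not both zero. For all small $\e$,
\begin{align*}
\exp(c\,\e^{-1/7})\le T^{\lin}_\e&\le\exp(C\e^{-2})&&\text{if }p=2,\\
T^{\lin}_\e&\le C\e^{-\frac{p(p-1)}{2(2-p)}}&&\text{if }p<2.
\end{align*}
Furthermore, no global energy solution of $\Box u=|u|^p$, of any size, scatters to a nonzero free wave.
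\end{theorem}

\begin{remark}
These results suggest that the critical exponent of \eqref{CP} on $\mathbf H_1$ is $2$. We do not prove this. Theorem \ref{thm:noscat} shows that the linear behavior ends, not that the solution blows up. Our existence proof uses that the nonlinearity is a polynomial, so it does not cover $|u|^p$ with $p$ slightly larger than $2$. We do not expect the exponents $1/4$ and $1/7$ to be optimal.
\end{remark}

Section \ref{sec:over} explains the strategy. Section \ref{sec:landau} contains the null structure and some inequalities for the spectral projections. The linear problem is treated in Section \ref{sec:lin}, and the key bilinear estimate in Section \ref{sec:bil}. The three theorems are then proved in Sections \ref{sec:almost}, \ref{sec:global} and \ref{sec:noscat}.

\section{Overview on our approach}\label{sec:over}

Call a smooth function $G$ on $\R\times\Hn$ \emph{admissible} if it vanishes for $t\le0$, is supported in a set $|\eta|\le C(1+t)$, and each of its derivatives grows at most polynomially. Let $\Box^{-1}G$ be the solution of $\Box w=G$ that vanishes for $t\le0$. By energy estimates and finite speed of propagation it is admissible too. For $\re\sigma>0$ and $\lambda\in\R$ put
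\[
\widetilde G(\sigma,\lambda)(z)=\iint e^{-\sigma t-i\lambda\tau}G(t,z,\tau)\,d\tau\,dt .
\]
Under this transform $X_j$ and $Y_j$ become $X_j^\lambda=\partial_{x_j}-\frac{i\lambda}2y_j$ and $Y_j^\lambda=\partial_{y_j}+\frac{i\lambda}2x_j$. The operator $-\dH$ becomes the Landau Hamiltonian $L_\lambda$, whose eigenvalues for $\lambda\ne0$ are $m|\lambda|$, $m=n,n+2,\dots$. If $\Pi_m$ are its spectral projections and $w=\Box^{-1}G$, then
\begin{equation}\label{resolvent}
\widetilde w=\sum_m\frac{\Pi_m\widetilde G}{m|\lambda|+\sigma^2}.
\end{equation}

Throughout we write
\[
\omega=\operatorname{Im}\sigma,\qquad\zeta=(\omega,\lambda),\qquad|\zeta|=|\omega|+|\lambda|,\qquad \kappa=\frac{\omega^2}\lambda,\qquad v=\frac\omega\lambda .
\]
Free waves live on the parabolas $\kappa=M$, with $M$ in the set
\[
\Sigma=\{\pm n,\pm(n+2),\dots\},
\]
and their vertical speed is $|v|/2$. Suppose that $\zeta_0+\zeta_1=\zeta_2$. A direct computation gives
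\begin{equation}\label{d}
d:=\kappa_0+\kappa_1-\kappa_2=\frac{\lambda_0\lambda_1}{\lambda_2}(v_0-v_1)^2 .
\end{equation}
For fixed $\zeta_2$, the map $\zeta_0\mapsto(\kappa_0,\kappa_1)$ has Jacobian $2|v_0v_1(v_0-v_1)|$ in absolute value. It is at most two-to-one, since $\omega_0$ solves $\omega_0^2/\kappa_0+(\omega_2-\omega_0)^2/\kappa_1=\lambda_2$. Using \eqref{d}, we obtain the identity on which the proof rests:
\begin{equation}\label{jac}
\frac{d\omega_0\,d\lambda_0}{|\omega_0||\lambda_0|^{1/2}\,|\omega_1||\lambda_1|^{1/2}}=\frac{|\kappa_2|^{1/2}}{2|\omega_2|}\,\frac{d\kappa_0\,d\kappa_1}{|\kappa_0\kappa_1|\,|d|^{1/2}} .
\end{equation}

Roughly speaking, a source of size $|\omega|^{-1}$ produces a solution of size $|\omega|^{-1}|\lambda|^{-1/2}\dist(\kappa,\Sigma)^{-1}$. By \eqref{jac}, the square of this solution is again a source of size $|\omega|^{-1}$, up to logarithms, except where the singularity $|d|^{-1/2}$ meets the resonances. This can happen in two ways.

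First, $\kappa_0,\kappa_1,\kappa_2$ may all be close to points of $\Sigma$ with $M_0+M_1=M_2$. This is impossible for odd $n$, and for even $n$ the interaction vanishes by Lemma \ref{lem:null}. Second, one factor may be an almost static field, with $\kappa$ close to $0$. Then we gain because the other factor is concentrated on a smaller scale in $z$. The logarithms are absorbed by a small exponent $\beta$, which in the end is $1/\log T$.

\section{Inequalities for the Landau levels}\label{sec:landau}

We recall some classical facts about $L_\lambda$; see \cite{Tha}. The range of $\Pi_m$ is called \emph{level $m$}. Its elements are smooth, and they lie in $L^2\cap L^\infty$ with all their derivatives along $X_j^\lambda,Y_j^\lambda$. Complex conjugation maps level $m$ of $L_\lambda$ onto level $m$ of $L_{-\lambda}$. For $\lambda>0$, the lowering operators $X_j^\lambda-iY_j^\lambda$ map level $m$ into level $m-2$ and annihilate level $n$. Level $n+2k$ is spanned by the images of level $n$ under products of $k$ of their adjoints. We also have the Leibniz rule
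\begin{equation}\label{leib}
X_j^{\lambda_0+\lambda_1}(f_0f_1)=(X_j^{\lambda_0}f_0)f_1+f_0X_j^{\lambda_1}f_1,
\end{equation}
and likewise for $Y_j$.

\begin{lemma}[Null structure]\label{lem:null}
Let $\lambda_0+\lambda_1=\lambda_2$ and $M_0+M_1=M_2$, where $\lambda_i\ne0$ and $M_i\in\Sigma$ has the sign of $\lambda_i$. If $f_i$ lies in level $|M_i|$ of $L_{\lambda_i}$ for $i=0,1,2$, then $\int f_0f_1\overline{f_2}\,dz=0$.
\end{lemma}

\begin{proof}
The functions $f_0,f_1,\overline{f_2}$ have parameters $\lambda_0,\lambda_1,-\lambda_2$, which add up to zero, and so do their signed levels. Two of the three have the same sign. After a permutation and a conjugation we may therefore assume $\lambda_0,\lambda_1>0$. Write $M_i=n+2k_i$. Then
\[
k_2=k_0+k_1+\tfrac n2>k_0+k_1 .
\]
The function $f_i$ is annihilated by any $k_i+1$ lowering operators. By \eqref{leib}, $f_0f_1$ is annihilated by any $k_2$ of them. Hence it is orthogonal to level $n+2k_2$.
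\end{proof}

To treat all $n$ at once, split $z=(z_1,z')$ with $z_1=(x_1,y_1)\in\R^2$, and correspondingly $L_\lambda=L^1_\lambda+L'_\lambda$. Let $\mathcal H_\lambda$ be the Hilbert space with norm $\|(1+L'_\lambda)^{n/2}f\|_{L^2(\R^{2n-2})}$. For $n=1$ take $\mathcal H_\lambda=\mathbb C$ and $L'_\lambda=0$. For a function of $z$ attached to the parameter $\lambda$ we write
\[
\|f\|_q=\|f\|_{L^q(\R^2;\mathcal H_\lambda)} .
\]

\begin{lemma}\label{lem:prod}
If $f_0,f_1,f_0f_1$ are attached to $\lambda_0,\lambda_1,\lambda_0+\lambda_1$, then $\|f_0f_1\|_1\lesssim\|f_0\|_q\|f_1\|_{q'}$.
\end{lemma}

\begin{proof}
By H\"older's inequality in $z_1$, it suffices to show that multiplication maps $\mathcal H_{\lambda_0}\times\mathcal H_{\lambda_1}$ to $\mathcal H_{\lambda_0+\lambda_1}$ with a uniform bound. Each of $X_j^\lambda,Y_j^\lambda$ is a combination of a lowering and a raising operator. So the norm of $\mathcal H_\lambda$ is equivalent, uniformly in $\lambda$, to the Sobolev norm of order $n$ built from these operators with $j\ge2$. By the diamagnetic inequality $|\nabla|f||^2\le\sum_{j\ge 2}(|X_j^\lambda f|^2+|Y_j^\lambda f|^2)$, the Sobolev embeddings hold for these norms with constants independent of $\lambda$. In view of \eqref{leib}, the usual proof that $H^n(\R^{2n-2})$ is an algebra applies.
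\end{proof}

\begin{lemma}\label{lem:mult}
For $2\le q<\infty$ and any sequence $c=(c_m)$,
\[
\Big\|\sum_mc_m\Pi_mf\Big\|_q\lesssim|\lambda|^{1-1/q}\|c\|_{\ell^{q'}}\|f\|_1,\qquad
\|\Pi_mf\|_{q'}\lesssim|\lambda|^{1/2}\Big(\frac m{|\lambda|}\Big)^{1/2-1/q}\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\ell_k(s)=e^{-s/2}L_k(s)$ be the Laguerre functions. They are orthonormal in $L^2(0,\infty)$ and bounded by $1$, and the three-term recurrence gives $\|s\ell_k\|_{L^2}\lesssim k+1$. The projection onto the eigenvalue $(2k+1)|\lambda|$ of $L^1_\lambda$ has kernel
\[
\frac{|\lambda|}{2\pi}\,e^{i\phi(z_1,\xi)}\,\ell_k\big(\tfrac12|\lambda||z_1-\xi|^2\big),
\]
with a real phase $\phi$ independent of $k$. Thus $\sum c_m\Pi_m$ has kernel $e^{i\phi}\mathcal K(z_1-\xi)$, where $\mathcal K(z_1)$ acts on the eigenspace $L'_\lambda=m'|\lambda|$ as the scalar
\[
\mathcal K_{m'}(z_1)=\frac{|\lambda|}{2\pi}\sum_kc_{2k+1+m'}\,\ell_k\big(\tfrac12|\lambda||z_1|^2\big).
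\]
By Minkowski's inequality it suffices to bound the norms of $\mathcal K(\cdot)g$ for unit vectors $g\in\mathcal H_\lambda$.

The eigenspaces are orthogonal in $\mathcal H_\lambda$, so $\|\mathcal Kg\|_q\le\sup_{m'}\|\mathcal K_{m'}\|_{L^q}$ for $q\ge2$. Interpolation between Parseval's identity and $|\ell_k|\le1$ gives $\|\mathcal K_{m'}\|_{L^q}\lesssim|\lambda|^{1-1/q}\|c\|_{\ell^{q'}}$, which is the first estimate. For the single projection $\Pi_m$, only indices $k<m$ occur. With $R^2=m/|\lambda|$ we get
\[
\|\mathcal Kg\|_{q'}\lesssim R^{1-2/q}\big\|(1+|z_1|^2/R^2)\mathcal Kg\big\|_2\lesssim R^{1-2/q}|\lambda|^{1/2}.\qedhere
\]
\end{proof}

\section{Estimates for the linear problem}\label{sec:lin}

Fix $0<\beta\le1/8$, and put
\[
h(\zeta)=(1+|\zeta|)^{-5},\qquad D(\kappa)=\dist(\kappa,\Sigma),\qquad\psi(\kappa)=1+\dist(\kappa,2\mathbb Z\setminus\{0\})^{\beta-1/2}.
\]
Note that $\psi\le2$ on $[-1,1]$, and that the integrals of $\psi$ over unit intervals are bounded. We call $\kappa$ \emph{resonant} if $D(\kappa)\le1/4$, and we then write $M(\kappa)$ for the nearest point of $\Sigma$. Finally, let
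\[
[f]_m=\inf\{\|g\|_1:\Pi_mg=\Pi_mf\}.
\]
This is a seminorm, and $[f]_m\le\|f\|_1$.

\begin{definition}
For an admissible $G$ and $\gamma\ge0$, let $\|G\|_{(\gamma)}$ be the least $A$ such that, whenever $\re\sigma>\gamma$ and $\omega\lambda\ne0$,
\begin{align}
\|\widetilde G(\sigma,\lambda)\|_1&\le A\,\psi(\kappa)\,h(\zeta)/|\omega|,\label{i}\\
[\widetilde G(\sigma,\lambda)]_{|M(\kappa)|}&\le A\,h(\zeta)/|\omega|\qquad\text{if $\kappa$ is resonant.}\label{ii}
\end{align}
\end{definition}

If $G$ is supported in a fixed compact set, integration by parts bounds $\|G\|_{(0)}$ by a $C^k$ norm of $G$, uniformly in $\beta$.

Given $0<\delta\le1$, we set
\begin{gather*}
\bar\omega=|\omega|+\delta,\qquad\bar\lambda=|\lambda|+\delta\bar\omega,\qquad\rho(\zeta)=\Big(\frac{|\omega||\lambda|}{\bar\omega\bar\lambda}\Big)^{\beta/4},\\
B(\zeta)=\frac{h(\zeta)\rho(\zeta)}{|\omega||\lambda|^{1/2}},\qquad\Gamma(\zeta)=1+\frac1{\delta|v|}.
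\end{gather*}
Since $1/|v|=|\omega|/|\kappa|$, we have
\begin{equation}\label{Gam}
\Gamma\lesssim(1+|\omega|)/\delta\quad\text{if $\kappa$ is resonant.}
\end{equation}

\begin{lemma}\label{lem:sol}
Let $A=\|G\|_{(\gamma)}$, $w=\Box^{-1}G$ and $\re\sigma>\gamma+\delta$. Then $\widetilde w(\sigma,\lambda)=\fr+\fn$, where $\fr$ vanishes unless $\kappa$ is resonant, and then lies in level $|M(\kappa)|$. For $2\le q\le4/\beta$ and $\theta=1-2/q$,
\begin{gather}
\|\fn\|_q\lesssim qAB\psi\,|\lambda|^{\theta/2},\label{nr}\\
\|\fr\|_q\lesssim ABD^{\beta-1}\Gamma^\beta|\lambda|^{\theta/2},\qquad\|\fr\|_{q'}\lesssim ABD^{\beta-1}\Gamma^\beta|v|^\theta.\label{r}
\end{gather}
\end{lemma}

\begin{proof}
We first improve \eqref{i} to
\begin{equation}\label{reg}
\|\widetilde G(\sigma,\lambda)\|_1\lesssim A\psi h/\bar\omega .
\end{equation}
Only the case $|\omega|<\delta$ needs a proof. The map $\sigma\mapsto\widetilde G(\sigma,\lambda)$ is holomorphic, so $\|\widetilde G\|_1^{1/4}$ is subharmonic. Averaging over the disc of radius $\delta$ gives
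\[
\|\widetilde G(\sigma,\lambda)\|_1^{1/4}\lesssim\frac{(Ah)^{1/4}}\delta\int_0^{2\delta}s^{-1/4}\psi(s^2/\lambda)^{1/4}\,ds\lesssim\Big(\frac{Ah}\delta\Big)^{1/4}.
\]
The last step uses the Cauchy--Schwarz inequality and $\int_0^X\psi(s^2/\lambda)\,ds\lesssim X$.

Now let $c_m=(m|\lambda|+\sigma^2)^{-1}$. Factoring the denominator and using $\re\sigma\ge\delta$, we find
\begin{equation}\label{cm}
|c_m|^{-1}\gtrsim|\lambda|\,\big|m-|\kappa|\big|+\delta\bar\omega .
\end{equation}
If $\kappa$ is resonant and $|\omega|\ge\delta$, let $\fr$ be the term $m=|M(\kappa)|$ of \eqref{resolvent}. Otherwise let $\fr=0$.

For each remaining $m$, either $|m-|\kappa||>1/4$, or $|\omega|<\delta$ and $|\lambda|\le\frac43\omega^2\lesssim\delta\bar\omega$. In both cases $|c_m|^{-1}\gtrsim|\lambda||m-|\kappa||+\bar\lambda$. The $\ell^{q'}$ norm of these coefficients is therefore $\lesssim q|\lambda|^{-1}(|\lambda|/\bar\lambda)^{1/q}$. Lemma \ref{lem:mult} and \eqref{reg} give $\|\fn\|_q\lesssim qA\psi h\,\bar\omega^{-1}\bar\lambda^{-1/q}$. This implies \eqref{nr}, because $1/q\ge\beta/4$.

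For the resonant term we have $\rho\approx(1+\delta|v|)^{-\beta/4}$, and \eqref{cm} gives
\[
|\lambda||c_m|\lesssim(D+\delta|v|)^{-1}\le D^{\beta-1}(\delta|v|)^{-\beta}\lesssim D^{\beta-1}\Gamma^\beta\rho .
\]
Since $m/|\lambda|\approx v^2$, \eqref{r} follows from \eqref{ii} and Lemma \ref{lem:mult}.
\end{proof}

We will often use the following elementary bound, valid for $a,b\in(0,1)$, $a+b\ne1$ and $|x|\le2$:
\begin{equation}\label{beta}
\int_{-1}^1\frac{dy}{|y|^{a}|x-y|^{b}}\lesssim\Big(\frac1{1-a}+\frac1{1-b}+\frac1{|1-a-b|}\Big)|x|^{\min\{0,\,1-a-b\}}.
\end{equation}
For $c>0$ define
\[
P_c(\kappa)=\frac{\nu(\kappa/c)^{\beta/8}}{|\kappa|}\,\psi(\kappa),\qquad R_c(\kappa)=\frac{\nu(\kappa/c)^{\beta/8}}{|\kappa|}\,D(\kappa)^{\beta-1}\mathbf 1_{D(\kappa)\le1/4},
\]
and let $K(x)=|x|^{-1/2}$ and $K_1(x)=(1+|x|)^{-1/2}$.

\begin{lemma}\label{lem:1d}
Uniformly in $c$, we have $\int P_c\lesssim\beta^{-1}$, $\int R_c\lesssim\beta^{-2}$, and
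\[
P_c*K\lesssim\beta^{-1}K,\qquad P_c*K_1+(P_c\mathbf 1_{|\kappa|>1/4})*K\lesssim\beta^{-1}K_1,\qquad R_c*K_1\lesssim\beta^{-2}K_1 .
\]
\end{lemma}

\begin{proof}
The function $\nu(\kappa/c)^{\beta/8}/|\kappa|$ has integral $\approx\beta^{-1}$, and it is essentially constant on unit intervals in $|\kappa|\ge1/2$. On such intervals $\psi$ has integral $\lesssim1$, and $D^{\beta-1}$ has integral $\lesssim\beta^{-1}$. This gives the first two bounds.

Consider the convolutions at a point $x$. The part $|\kappa-x|\ge|x|/2$ is controlled by the first two bounds. For the truncated $P_c$ and $|x|\le1/8$, we use instead that $|\kappa-x|\ge1/8$.

In the part $|\kappa-x|<|x|/2$ we have $1/|\kappa|\le2/|x|$. If $|x|<1/2$, then $\psi\le2$ and $R_c=0$ there, and the claims are immediate. If $|x|\ge1/2$, we sum over unit intervals. Since $\int_{|\kappa-x|\le1}\psi(\kappa)K(\kappa-x)\,d\kappa\lesssim\beta^{-1}$ by \eqref{beta}, this part is $\lesssim\beta^{-1}|x|^{-1/2}$ in every case.
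\end{proof}

\begin{lemma}\label{lem:phys}
For $w=\Box^{-1}G$, $j=0,1,2$ and $t\ge0$,
\[
\|\partial_t^jw(t)\|_{L^2}\lesssim\beta^{-5/2}\delta^{-2\beta}(1+\gamma)^2e^{(\gamma+2\delta)t}\|G\|_{(\gamma)}.
\]
\end{lemma}

\begin{proof}
We invert the transform along $\re\sigma=\gamma+2\delta$ and use Plancherel's theorem in $\lambda$. It remains to bound the $L^2(d\lambda)$ norm of $\int|\sigma|^j\|\widetilde w\|_2\,d\omega$. We have $\rho\le\delta^{-3\beta/4}|\omega\lambda|^{\beta/4}$ and $\nu(\omega)^{\beta/4}=\nu(\kappa\lambda)^{\beta/8}$. By Lemma \ref{lem:sol} with $q=2$ and by \eqref{Gam},
\[
|\sigma|^j\|\widetilde w\|_2\lesssim\delta^{-2\beta}(1+\gamma)^2\|G\|_{(\gamma)}\,\frac{\nu(\lambda)^{\beta/4}}{|\lambda|^{1/2}}\,\frac{|\kappa|}{|\omega|}\big(P_{1/|\lambda|}+R_{1/|\lambda|}\big)(\kappa).
\]
Since $d\omega/|\omega|=d\kappa/(2|\kappa|)$, the integral in $\omega$ contributes $\beta^{-2}$ by Lemma \ref{lem:1d}. The $L^2$ norm of $\nu(\lambda)^{\beta/4}|\lambda|^{-1/2}$ is $\lesssim\beta^{-1/2}$.
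\end{proof}

\section{The bilinear estimate}\label{sec:bil}

\begin{proposition}\label{prop:bil}
Let $0<\beta\le1/8$, $0<\delta\le1$ and $w_i=\Box^{-1}G_i$ for $i=0,1$. Then
\[
\|w_0w_1\|_{(\gamma_0+\gamma_1+2\delta)}\lesssim\beta^{-4}\delta^{-3\beta}\|G_0\|_{(\gamma_0)}\|G_1\|_{(\gamma_1)} .
\]
\end{proposition}

\begin{proof}
Normalize both norms on the right to be $1$. Fix $(\sigma_2,\lambda_2)$ with $\re\sigma_2>\gamma_0+\gamma_1+2\delta$. Then
\[
\widetilde{w_0w_1}(\sigma_2,\lambda_2)=\frac1{4\pi^2}\iint\widetilde w_0(\sigma_0,\lambda_0)\,\widetilde w_1(\sigma_1,\lambda_1)\,d\omega_0\,d\lambda_0,
\]
where $\sigma_0+\sigma_1=\sigma_2$, $\lambda_0+\lambda_1=\lambda_2$, and the real parts are fixed so that $\re\sigma_i>\gamma_i+\delta$. An index $i$ on a function means evaluation at $\zeta_i$. By symmetry it is enough to treat the region $|\zeta_0|\le|\zeta_1|$. There we put $\Lambda=(1+|\zeta_0|)/\delta$. By Lemma \ref{lem:sol}, the integrand is a sum of four products $f_0f_1$, where each $f_i$ is $\fr_i$ or $\fn_i$. Set $W_i=D_i^{\beta-1}$ in the first case and $W_i=\psi_i$ in the second.

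\medskip\noindent\emph{Step 1: removing the factors $\Gamma$.} We claim that
\begin{equation}\label{basic}
\|f_0f_1\|_1\lesssim\Lambda^{2\beta}B_0B_1W_0W_1 .
\end{equation}
If $f_0$ is resonant, then $\Gamma_0\lesssim\Lambda$ by \eqref{Gam}. So if $f_1$ is not resonant, the claim follows from Lemmas \ref{lem:prod} and \ref{lem:sol} with $q=2$. If $f_1$ is resonant, we put $f_0$ in $L^q$ and $f_1$ in $L^{q'}$, with $\theta=0$ or $\theta=\beta$. This gains the factor $\min\{1,|\lambda_0|^{1/2}|v_1|\}^\beta$, and
\begin{equation}\label{absorb}
\Gamma_1\min\{1,|\lambda_0|^{1/2}|v_1|\}\le1+|\lambda_0|^{1/2}/\delta\le2\Lambda .
\end{equation}

\medskip\noindent\emph{Step 2: a gain for static fields.} Suppose that one factor, with index $r$, is resonant, that the other, with index $s$, has $|\kappa_s|\le1/4$, and that $|d|\le1/4$. Put $X=|\lambda_s|^{1/2}|v_r|$. Then $|\lambda_s/\lambda_r|=X^2/|\kappa_r|\le\frac43X^2$, and \eqref{d} gives
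\[
X^2\le2|\lambda_s|v_s^2+2|\lambda_s|(v_r-v_s)^2\le2|\kappa_s|+2|d|\big(1+\tfrac43X^2\big).
\]
Hence $X^2\le6(|\kappa_s|+|d|)$. We put $f_s$ in $L^q$ and $f_r$ in $L^{q'}$ with $q=4/\beta$. This gains $X^{1-\beta/2}$ and costs a factor $q$. By \eqref{Gam} or \eqref{absorb}, $\Gamma_r^\beta X^\beta\lesssim\Lambda^\beta$. Therefore, in this situation,
\begin{equation}\label{static}
\|f_0f_1\|_1\lesssim\beta^{-1}\Lambda^{\beta}B_0B_1W_0W_1\,(|\kappa_s|+|d|)^{1/2-3\beta/4}.
\end{equation}

\medskip\noindent\emph{Step 3: change of variables.} For $a,b\in(0,1]$ we have $(ab)^2\le\nu(a^2/b)$. Thus $\rho\le\nu(\kappa\bar\lambda/\bar\omega^2)^{\beta/8}$. From the definitions,
\[
\frac{\bar\omega_0^2}{\bar\lambda_0}\in[\Lambda^{-2},\Lambda^2],\qquad\frac{\bar\omega_1}{\bar\omega_2}\in[\Lambda^{-1},\Lambda],\qquad\frac{\bar\lambda_1}{\bar\lambda_2}\in[\Lambda^{-2},\Lambda^2].
\]
So $\rho_i\le\Lambda^{\beta/2}\nu(\kappa_i/c_i)^{\beta/8}$, where $c_0=1$ and $c_1=\bar\omega_2^2/\bar\lambda_2$ do not depend on the integration variables. Also $\Lambda^{3\beta}h_0h_1\lesssim\delta^{-3\beta}h_2$.

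By \eqref{basic} and \eqref{jac}, the integral of $\|f_0f_1\|_1$ over a region is bounded by a constant times
\begin{equation}\label{I}
\delta^{-3\beta}\,\frac{h_2}{|\omega_2|}\,|\kappa_2|^{1/2}\,I,\qquad I=\iint\Phi_0(\kappa_0)\Phi_1(\kappa_1)K(\kappa_0+\kappa_1-\kappa_2)\,d\kappa_0\,d\kappa_1 .
\end{equation}
Here $I$ is taken over the corresponding region, and $\Phi_i$ is $R_{c_i}$ if $f_i$ is resonant and $P_{c_i}$ otherwise. In the situation of Step 2, we may insert in $I$ the factor $\beta^{-1}(|\kappa_s|+|d|)^{1/2-3\beta/4}$. A contribution with $I\lesssim\beta^{-4}K(\kappa_2)$ satisfies the bounds required in both \eqref{i} and \eqref{ii}.

\medskip\noindent\emph{Step 4: the integrals.} There are five cases. The first three follow directly from Lemma \ref{lem:1d}.

(a) Neither factor is resonant. Then $I\le P_{c_0}*P_{c_1}*K(\kappa_2)\lesssim\beta^{-2}K(\kappa_2)$.

(b) At least one factor is resonant, and $|d|>1/4$. Then $K(d)\lesssim K_1(d)$, so $I\lesssim\beta^{-4}K_1(\kappa_2)$.

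(c) One factor is resonant, and the other is a nonresonant factor with $|\kappa|>1/4$. We integrate first in the nonresonant variable and get $I\lesssim\beta^{-3}K_1(\kappa_2)$.

(d) The situation of Step 2. Here $|\kappa_r-\kappa_2|\le1/2$. So $M=M(\kappa_r)$ is determined by $\kappa_2$, and $1/|\kappa_r|\lesssim K_1(\kappa_2)$. We use
\[
(|\kappa_s|+|d|)^{1/2-3\beta/4}|d|^{-1/2}\le|d|^{-3\beta/4}+|\kappa_s|^{1/2-3\beta/4}|d|^{-1/2}.
\]
By \eqref{beta}, the integral of the first term against $|\kappa_r-M|^{\beta-1}d\kappa_r$ is $\lesssim\beta^{-1}$, and then $\int P_{c_s}\lesssim\beta^{-1}$. For the second term, two applications of \eqref{beta} give
\[
\beta^{-1}\int_{|\kappa_s|\le1/4}|\kappa_s|^{-1/2-3\beta/4}\,|\kappa_s+M-\kappa_2|^{\beta-1/2}\,d\kappa_s\lesssim\beta^{-2}.
\]
Altogether $I\lesssim\beta^{-3}K_1(\kappa_2)$.

(e) Both factors are resonant, and $|d|\le1/4$. The even integer $M=M(\kappa_0)+M(\kappa_1)$ satisfies $|\kappa_2-M|\le3/4$, so it is determined by $\kappa_2$. Two applications of \eqref{beta} give
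\[
I\lesssim\beta^{-2}|\kappa_2-M|^{2\beta-1/2}\sum_{\substack{M_0,M_1\in\Sigma\\M_0+M_1=M}}\frac1{|M_0M_1|}\lesssim\beta^{-2}|\kappa_2-M|^{2\beta-1/2}K_1(M).
\]
Whether or not $M=0$, this is $\lesssim\beta^{-2}\psi(\kappa_2)K(\kappa_2)$, as required in \eqref{i}.

It remains to check \eqref{ii} in case (e), so let $\kappa_2$ be resonant. If $M(\kappa_2)\ne M$, then $|\kappa_2-M|\ge3/4$, and $I\lesssim\beta^{-2}K(\kappa_2)$. If $M(\kappa_2)=M$, then Lemma \ref{lem:null} shows that $\Pi_{|M|}(f_0f_1)=0$ throughout the region. This contribution then has seminorm $[\,\cdot\,]_{|M|}$ equal to zero.
\end{proof}

Put $N_\gamma(G)=\sum_{Z\in\mathcal Z}\|ZG\|_{(\gamma)}$. Right-invariant fields commute with $\Box^{-1}$ and obey the Leibniz rule. Hence Proposition \ref{prop:bil} also holds with $N_\gamma$ in place of $\|\cdot\|_{(\gamma)}$. By \eqref{sob}, the right side of Lemma \ref{lem:phys}, with $N_\gamma(G)$, also bounds $\|w(t)\|_{L^\infty}$. Horizontal derivatives will be recovered from
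\begin{equation}\label{grad}
\|\nH w\|_{L^2}^2\le\big(\|\Box w\|_{L^2}+\|w_{tt}\|_{L^2}\big)\|w\|_{L^2}.
\end{equation}

\section{Almost global existence: proof of Theorem \ref{thm:almost}}\label{sec:almost}

Let $\chi(t)$ be smooth, equal to $0$ for $t\le1/2$ and to $1$ for $t\ge1$. The function $\chi u$ solves
\begin{equation}\label{w}
\Box w=G_1+w^2,\qquad G_1=2\chi'u_t+\chi''u+(\chi-\chi^2)u^2,
\end{equation}
and $G_1$ is supported in a fixed compact subset of $\{1/2\le t\le1\}$. By \eqref{local}, uniformly in $\beta$,
\begin{equation}\label{G1}
N_0(G_1)\lesssim\e,\qquad N_0\big(G_1-\e\Box(\chi u^{\lin})\big)\lesssim\e^2 .
\end{equation}
Define admissible functions by
\[
w_k=\Box^{-1}G_k\quad(k\ge1),\qquad G_k=\sum_{i+j=k}w_iw_j\quad(k\ge2).
\]
They do not depend on $\beta$ or $\delta$.

Given $T\ge e^8$, choose $\delta=1/T$ and $\beta=1/\log T$, so that $\delta^{-\beta}=e$. Let $A_k=N_{2(k-1)\delta}(G_k)$. Proposition \ref{prop:bil} gives
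\[
A_k\le C_*\sum_{i+j=k}A_iA_j,\qquad C_*=C\log^4T .
\]
The $(k-1)$-th Catalan number is at most $4^{k-1}$, so $A_k\le(4C_*)^{k-1}A_1^k$. By Lemma \ref{lem:phys}, for $t\le T$,
\[
\|w_k(t)\|_{L^\infty}+\sum_{j\le2}\|\partial_t^jw_k(t)\|_{L^2}\lesssim(\log T)^{5/2}\,k^2e^{2k}(4C_*)^{k-1}A_1^k .
\]
If $\e\log^4T$ is below a suitable constant, these bounds are summable. The sum over $k\ge1$ is then $\lesssim\e(\log T)^{5/2}$, and the sum over $k\ge2$ is $\lesssim\e^2(\log T)^{13/2}$.

Thus $w=\sum_kw_k$ is bounded in $L^2\cap L^\infty$ for $t\le T$, and it satisfies $w=\Box^{-1}(G_1+w^2)$. On $[0,\min\{T,T_\e\})$, the difference $w-\chi u$ solves a linear wave equation with zero data and the potential $w+\chi u$, which is bounded on compact time intervals. By Duhamel's formula in $L^2$ and Gronwall's inequality, it vanishes. Hence $u$ stays bounded on this interval, and so $T_\e>T$. We may take $T=\exp(c\,\e^{-1/4})$.

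For $t\le1$, \eqref{close} follows from \eqref{local}. For $t\ge1$, we apply the above with $T=\max\{t,e^8\}$ to
\[
u-\e u^{\lin}=\Box^{-1}\big(G_1-\e\Box(\chi u^{\lin})\big)+\sum_{k\ge2}w_k .
\]
By \eqref{G1} and Lemma \ref{lem:phys}, this function and its first two time derivatives have $L^2$ norm $\lesssim\e^2(\log T)^{13/2}$. Since $\|u^2\|_{L^2}\lesssim\e^2\log^5T$, \eqref{grad} gives the same bound for its horizontal gradient. \qed

\section{Global existence and scattering: proof of Theorem \ref{thm:global}}\label{sec:global}

Fix $\beta=\min\{1/8,\alpha/12\}$. Constants may now depend on $\alpha$. We proceed as in Section \ref{sec:almost}, with the factor $(1+t)^{-\alpha}$ inserted in front of each quadratic term, and we write
\[
(1+t)^{-\alpha}=c_\alpha\int_0^\infty e^{-st}\,e^{-s}s^{\alpha-1}\,ds .
\]
Multiplication by $e^{-st}$ replaces $\sigma$ by $\sigma+s$. Let $A_k=N_0(G_k)$ and $\delta_s=\min\{s/2,1\}$. By Proposition \ref{prop:bil},
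\begin{equation}\label{es}
N_0(e^{-st}w_iw_j)\le N_{2\delta_s}(w_iw_j)\lesssim\delta_s^{-3\beta}A_iA_j .
\end{equation}
Since $3\beta<\alpha$, integration in $s$ gives $A_k\le C\sum_{i+j=k}A_iA_j$. Hence $\sum_kA_k\lesssim\e$ for small $\e$. Lemma \ref{lem:phys}, with $\gamma=0$ and $\delta=1/(1+t)$, shows that $w=\sum_kw_k$ converges for all times, and that
\[
\|w(t)\|_{L^2}+\|w(t)\|_{L^\infty}\lesssim\e(1+t)^{2\beta}.
\]
As before, $w=\chi u$ and $u$ is global.

To prove scattering, write
\[
w=w_1+c_\alpha\int_0^\infty w^{(s)}\,e^{-s}s^{\alpha-1}\,ds,\qquad w^{(s)}=\Box^{-1}(e^{-st}w^2).
\]
For $t\ge1$, the function $w_1$ is a free wave at distance $O(\e^2)$ from $\e u^{\lin}$ in the energy norm. Each $w^{(s)}$ scatters, because its source lies in $L^1_tL^2$. By \eqref{es}, Lemma \ref{lem:phys} and \eqref{grad},
\[
\|\partial w^{(s)}(t)\|_{L^2}\lesssim\e^2\delta_s^{-3\beta}(1+t)^{4\beta}.
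\]
We use this for $t\le\delta_s^{-2}$. At later times we use the energy inequality, together with $\int_{\delta_s^{-2}}^\infty e^{-st}\|w^2\|_{L^2}\,dt\lesssim\e^2$. This gives
\[
\sup_t\|\partial w^{(s)}(t)\|_{L^2}\lesssim\e^2\delta_s^{-11\beta}.
\]
Since $11\beta<\alpha$, dominated convergence completes the proof. \qed

\section{Breakdown of the linear behavior: proof of Theorem \ref{thm:noscat}}\label{sec:noscat}

In this section $n=1$ and $1<p\le2$. The idea is that a free wave keeps its mass within distance $O(\sqrt t)$ of the origin, and that the positive source $|u|^p$ cannot stay so concentrated for long.

By a \emph{wave packet} we mean a real free wave $\varphi$ whose Fourier transform in $\tau$ is a finite sum of terms $e^{\pm it\sqrt{m|\lambda|}}\phi(\lambda,z)$. Here each $\phi$ is a Schwartz function, supported in a compact set of values $\lambda\ne0$. Truncating $C_0^\infty$ data in $m$ and $\lambda$ shows that wave packets are dense among free waves of finite energy. The function $\Psi=|\dH\varphi|+|\varphi_t|$ is bounded in $L^2$ uniformly in time. Integration by parts in $\lambda$ gives
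\begin{equation}\label{packet}
\Psi(t,z,\tau)\le C_N\Big(1+|z|+\frac{|\tau|}{1+t}\Big)^{-N}\quad\text{for every }N .
\end{equation}
In particular, $\|\Psi(t)\|_{L^{p'}}\lesssim1$.

\begin{proposition}\label{prop:upper}
Let $\varphi$ be a wave packet and let $T$ be large. Let $u$ be an energy solution of $\Box u=|u|^p$ on $[T,2T]$ such that $\langle\partial u(t),\partial\varphi(t)\rangle_{L^2}\ge b>0$ on this interval. Then, with $C$ depending only on $p$ and $\varphi$,
\[
b\le C(\log T)^{-1/2}\quad\text{if }p=2,\qquad b\le CT^{-\frac{2(2-p)}{p(p-1)}}\quad\text{if }p<2 .
\]
\end{proposition}

\begin{proof}
Take a nonzero $\chi\in C_0^\infty((1,2))$ with $0\le\chi\le1$. Take also a smooth nonincreasing $\vartheta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
\phi_R=\big(\chi(t/T)\,\vartheta(|\eta|/R)\big)^{2p'},\qquad J(R)=\frac1T\iint|u|^p\phi_R\,d\eta\,dt .
\]
The function $J$ is nondecreasing, and
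\[
|\Box\phi_R|\lesssim\big(T^{-2}+R^{-2}\mathbf 1_{R\le|\eta|\le2R}\big)\phi_R^{1/p}.
\]
We test the equation against $\phi_R$ and use H\"older's inequality. Balls of radius $R$ have volume $\approx R^4$, so
\begin{equation}\label{J}
J(R)\lesssim R^4\big(T^{-2p'}+R^{-2p'}\big).
\end{equation}
For $p<2$, this gives $J(T^{3/4})\le J(T)\lesssim T^{4-2p'}$.

Now let $p=2$ and $R\le T$, so that $J(R)\lesssim1$. On the annulus $R\le|\eta|\le2R$ we have $\phi_R\le\phi_{2R}-\phi_{R/2}$. The same computation therefore gives
\[
J(R)^2\lesssim J(2R)-J(R/2)+R^4T^{-4}.
\]
Let $y_j=J(4^jT^{3/4})$. As long as $4^j\le T^{1/8}$, we have $y_j\lesssim1$ and
\[
y_j^2\lesssim y_{j+1}-y_j+T^{-1/2}.
\]
If $y_0\ge T^{-1/8}$, the last term can be absorbed. Then $y_{j+1}\ge y_j+cy_j^2$, and hence $1/y_{j+1}\le1/y_j-c'$ for some $c'>0$. This holds for $\approx\log T$ values of $j$, so $y_0\lesssim1/\log T$. The same bound is trivial if $y_0<T^{-1/8}$. Thus $J(T^{3/4})\lesssim1/\log T$ for $p=2$.

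Finally, multiply the hypothesis by $\chi(t/T)^{2p'}$, integrate in time, and move all derivatives off $u$. We get
\[
b\lesssim\frac1T\iint|u|\,\chi(t/T)^{2p'-1}\,\Psi\,d\eta\,dt .
\]
By H\"older's inequality, the region $|\eta|\le T^{3/4}$ contributes $\lesssim J(T^{3/4})^{1/p}$. On a dyadic annulus $|\eta|\approx R\ge T^{3/4}$, we have $|z|+|\tau|/T\gtrsim R^{2/3}$. By \eqref{packet} and \eqref{J}, these annuli together contribute $O(T^{-N})$ for every $N$. The proposition follows from the bounds on $J(T^{3/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noscat}]
The lower bound for $p=2$ follows from \eqref{close}.

For the upper bounds, let $E=\|\partial u^{\lin}(t)\|_{L^2}$, which is a positive constant. Choose a wave packet $\varphi$ with $\|\partial(\varphi-u^{\lin})\|_{L^2}\le E/8$. As long as \eqref{half} holds,
\[
\langle\partial u,\partial\varphi\rangle_{L^2}\ge\tfrac78\e E^2-\tfrac9{16}\e E^2=\tfrac5{16}\e E^2 .
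\]
Proposition \ref{prop:upper}, applied for any large $T<T^{\lin}_\e/2$, gives both upper bounds.

Suppose now that a global energy solution $u$ scatters to $u_+\ne0$. Choose a wave packet $\varphi$ for which the constant $\langle\partial u_+,\partial\varphi\rangle_{L^2}$ equals some $2b>0$. Then the hypothesis of Proposition \ref{prop:upper} holds with this $b$ for all large $T$, which is impossible.
\end{proof}

\end{document}
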